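\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}

\title{$SU(2)$-invariant steady gradient Ricci solitons via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Using convexity and a one-dimensional shooting argument, we give a short proof of Buttsworth's theorem that the cohomogeneity one four-manifold with group diagram $\mathbb{Z}_4\subset U(1)\subset SU(2)$ carries a one-parameter family of complete steady gradient Ricci solitons which are invariant under $SU(2)$ but not under $U(2)$. The construction is not perturbative: with the maximum of the scalar curvature fixed, it produces a soliton for every size of the second fundamental form of the singular orbit.
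\end{abstract}

\section{Introduction}
A \textit{steady gradient Ricci soliton} is a Riemannian manifold $(M,g)$ together with a function $u:M\to\mathbb{R}$ satisfying
\begin{align}\label{soliton}
Ric(g)+Hess(u)=0.
\end{align}
Under the Ricci flow, such a metric changes only by diffeomorphisms. Many of the known examples, starting with the Bryant soliton, have \textit{cohomogeneity one}, so that \eqref{soliton} becomes a system of ordinary differential equations.

In dimension four, much attention has gone to the complex line bundles $\mathcal{O}(-n)$ over $\mathbb{S}^2$. The group $U(2)$ acts on these, and the orbits are copies of $\mathbb{S}^3/\mathbb{Z}_n$ together with the zero section, or \textit{bolt}. Families of complete $U(2)$-invariant steady solitons were found by Stolarski \cite{Stolarski}, Wink \cite{Wink} and Appleton \cite{Appleton}. For each $n\ge 3$, Appleton also found a non-collapsed one, which has recently been shown to be unique \cite{DengWang,Law,RibeiroTran}. Buttsworth \cite{Buttsworth} discovered that, for $n=4$, there is a one-parameter family of complete steady solitons which are only $SU(2)$-invariant. His proof perturbs Appleton's non-collapsed soliton, and combines degree theory with a detailed study of a three-dimensional center manifold at infinity. We know of no other proof. (Donovan \cite{Donovan} has since constructed $SU(2)$-invariant expanders, also by center manifold analysis.) In this paper we prove Buttsworth's theorem by elementary means, in the following stronger form.

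\begin{thm}\label{main}
For every $\kappa>0$, there is a complete $SU(2)$-invariant steady gradient Ricci soliton $g_\kappa$ on $M=\mathcal{O}(-4)$ such that:
\begin{itemize}
\item the scalar curvature has maximum $1$, attained exactly on the bolt;
\item the bolt has principal curvatures $\pm\kappa$ in every unit normal direction.
\end{itemize}
No two of these solitons are homothetic. Each has a three-dimensional isometry group, and so is not $U(2)$-invariant.
\end{thm}

As in \cite{Buttsworth}, the family consists of one soliton for each value of the parameter; uniqueness and continuous dependence on $\kappa$ are not claimed.

The orbits have three axes $f_1,f_2,f_3$, where $f_1$ vanishes at the bolt and $f_3$ is initially the longest. In a suitable time variable, $w=\log(f_3/f_1)$ is convex for as long as it is positive. We fix $\kappa$ and vary the radius of the bolt. The function $w$ reaches zero when the radius is small, and does not when the radius is large. At the threshold, $w$ is positive and non-increasing, and these two inequalities already imply completeness. Thus the proof uses neither the $U(2)$-invariant solitons nor any information at infinity. The limits at infinity obtained in \cite{Buttsworth} are recovered afterwards, in Section \ref{infinity}.

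The strategy of shooting on a ratio of axes, starting from an incomplete Ricci-flat metric, is the one Appleton \cite{Appleton} used when $f_2=f_3$; see also Chi \cite{Chi}. A maximum principle for such ratios also features in the classification of Deng and Wang \cite{DengWang}. That $f_1$ should be compared with $\max\{f_2,f_3\}$ is visible in \cite{Buttsworth}, where the comparison is made on the center manifold. Our observation is that it can be made directly, along the whole solution, when all three axes are different.

\section{Preliminaries}
In this section we describe $M$, put the soliton equations in a convenient form, and give a criterion for smoothness at the bolt.

\subsection{The manifold}
Choose a basis $X_1,X_2,X_3$ of $\mathfrak{su}(2)$ with $X_1=\frac12\,\mathrm{diag}(i,-i)$ and
\begin{align*}
[X_1,X_2]=X_3,\qquad [X_2,X_3]=X_1,\qquad [X_3,X_1]=X_2,
\end{align*}
and let $\omega_1,\omega_2,\omega_3$ be the dual left-invariant one-forms. Let $\exp(\theta X_1)\in U(1)$ act on $\mathbb{C}$ as multiplication by $e^{2i\theta}$; the kernel of this action is $\mathbb{Z}_4$. Our manifold is
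$$M=SU(2)\times_{U(1)}\mathbb{C},\qquad [h,e^{2i\theta}z]=[h\exp(\theta X_1),z].$$
Put $t=|z|$. The bolt is $\Sigma=\{t=0\}$, and the map $(t,h)\mapsto[h,t]$ identifies $(0,\infty)\times SU(2)/\mathbb{Z}_4$ with $M\setminus\Sigma$. The group $\mathbb{Z}_4$ changes each $\omega_i$ at most by a sign, so the tensors $\omega_i^2$ are defined on $M\setminus\Sigma$.

\subsection{Geometry on the principal part}
Consider a metric $g=dr^2+\sum_i f_i(r)^2\omega_i^2$ and a function $u(r)$. Throughout, $\{i,j,k\}=\{1,2,3\}$. Set
\begin{align*}
x_i=\log f_i,\qquad v=f_1f_2f_3e^{-u},\qquad y=\log v,\qquad \rho_i=\frac{f_i^4-(f_j^2-f_k^2)^2}{2(f_1f_2f_3)^2}.
\end{align*}
The $\rho_i$ are the Ricci eigenvalues of the orbits. By the standard curvature formulas (see \cite{GroveZiller}), the tensor $Ric(g)+Hess(u)$ is diagonal in the frame $\partial_r,X_1,X_2,X_3$, with eigenvalues $u''-\sum_i f_i''/f_i$ and $\rho_i-x_i''-y'x_i'$. Hence \eqref{soliton} is equivalent to
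\begin{align}\label{arclength}
y''=-\sum_i (x_i')^2,\qquad x_i''+y'x_i'=\rho_i.
\end{align}
Define $s$ by $dr=v\,ds$, and write a dot for $\frac{d}{ds}$. (For $u=0$, this is the customary time variable for Bianchi IX metrics.) Then \eqref{arclength} becomes $\ddot x_i=v^2\rho_i$ together with
\begin{align}\label{constraint}
\dot y^2=\ddot y+\sum_i\dot x_i^2.
\end{align}
As is usual, we trade \eqref{constraint} for Hamilton's conservation law \cite{Hamilton}. That is, for a constant $C\ge0$, we study the system
\begin{align}\label{system}
\ddot x_i=\tfrac12e^{-2u}\left(f_i^4-(f_j^2-f_k^2)^2\right),\qquad \ddot u=-Cv^2,
\end{align}
and verify \eqref{constraint} afterwards. Adding and subtracting these equations gives
\begin{align}
\ddot x_2+\ddot x_3&=e^{-2u}f_1^2\,(f_2^2+f_3^2-f_1^2),\label{sum}\\
\ddot x_3-\ddot x_2&=e^{-2u}(f_3^2-f_2^2)(f_2^2+f_3^2-f_1^2),\label{diff32}\\
\ddot x_3-\ddot x_1&=e^{-2u}(f_3^2-f_1^2)(f_1^2+f_3^2-f_2^2).\label{diff31}
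\end{align}

\subsection{Smoothness at the bolt}
We place the metric $g=v^2ds^2+\sum_i f_i^2\omega_i^2$ on $M$ by setting $t=e^{2s}$, and we write
\begin{align}\label{ansatz}
f_1=2te^{a},\qquad f_2=e^{b-tc},\qquad f_3=e^{b+tc}.
\end{align}

\begin{lem}\label{smooth}
Suppose that $a,b,c,u$ are analytic functions of $t^2$ near $t=0$, with $a(0)=b(0)=u(0)=0$. Then $g$ and $u$ extend smoothly over $\Sigma$. The principal curvatures of $\Sigma$ in every unit normal direction are $\pm c(0)$.
\end{lem}
\begin{proof}
Since $v\,ds=e^{a+2b-u}dt$, we have
\begin{align*}
g=e^{2a}(dt^2+4t^2\omega_1^2)+e^{2a}\frac{e^{4b-2u}-1}{t^2}(t\,dt)^2+e^{2b}\cosh(2tc)(\omega_2^2+\omega_3^2)-e^{2b}\frac{\sinh(2tc)}{t}\,t(\omega_2^2-\omega_3^2).
\end{align*}
The four coefficients, like $u$, are analytic in $t^2=|z|^2$. Let $\eta=\omega_2+i\omega_3$ and $z=te^{2i\theta}$. Under the submersion $SU(2)\times\mathbb{C}\to M$, the forms $\omega_1$ and $\eta$ pull back locally to $\omega_1+d\theta$ and $e^{-i\theta}\eta$. Thus the tensors $dt^2+4t^2\omega_1^2$, $(t\,dt)^2$, $\omega_2^2+\omega_3^2$ and $t(\omega_2^2-\omega_3^2)$ pull back to
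$$|dz+2iz\omega_1|^2,\qquad \tfrac14\left(d|z|^2\right)^2,\qquad |\eta|^2,\qquad \mathrm{Re}(\bar z\eta^2),$$
which are smooth. So $g$ extends smoothly, and along $\Sigma$ it equals $|dz|^2+|\eta|^2$, which is positive definite on $TM$. Finally, $dr/dt=1$ at $t=0$, so $x_3'=-x_2'=c(0)$ there. This gives the principal curvatures, because $SU(2)$ is transitive on the unit normal bundle of $\Sigma$.
\end{proof}

\section{The initial value problem}
Short-time existence near a singular orbit is well understood \cite{Buzano,Buttsworth}. We include a proof by the classical Briot--Bouquet argument, which also gives the continuous dependence that we need.

\begin{prop}\label{ivp}
For all $\gamma,C\ge0$, the system \eqref{system} has a unique solution of the form \eqref{ansatz} in which $a,b,c,u$ are analytic in $t^2$ near $0$ and
$$a(0)=b(0)=u(0)=0,\qquad c(0)=\gamma.$$
Let $s\in(-\infty,T)$ be its maximal interval of existence. Then:
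\begin{itemize}
\item for each $t_1<e^{2T}$, the solutions with nearby parameters exist for $t\le t_1$, and $(a,b,c,u)\in C^1([0,t_1])$ depends continuously on $(\gamma,C)$;
\item $(g,u)$ is a smooth steady gradient Ricci soliton on $\{t<e^{2T}\}\subseteq M$, with scalar curvature $C-(u')^2$.
\end{itemize}
\end{prop}
\begin{proof}
Let $\sigma=t^2$ and $D=\sigma\frac{d}{d\sigma}=\frac14\frac{d}{ds}$, and abbreviate $P=e^{2b}\cosh(2tc)-2t^2e^{2a}$. Using \eqref{sum} and \eqref{diff32}, we can write \eqref{system} as
\begin{align*}
8D^2a&=e^{-2u}\left(4t^4e^{4a}-e^{4b}\sinh^2(2tc)\right),& 4D^2b&=t^2e^{2a-2u}P,\\
8\left(D+\tfrac12\right)^2c&=e^{2b-2u}\,\frac{\sinh(2tc)}{t}\,P,& 4D^2u&=-Ct^2e^{2a+4b-2u}.
\end{align*}
The right-hand sides are entire functions of $(\sigma,a,b,c,u)$. Up to multiples of $\sigma$, the equations read
$$D^2a=D^2b=D^2u=0,\qquad D^2c+Dc=\tfrac14c\,(e^{4b-2u}-1).$$
For $Z=(a,b,u,Da,Db,Du,c-\gamma,Dc)$, they therefore take the form $DZ=JZ+N(\sigma,Z)$. Here $N=O(|\sigma|+|Z|^2)$ is entire, and $J$ is a block triangular matrix whose only eigenvalues are $0$ and $-1$.

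Consider the Banach space of bounded holomorphic maps $\{|\sigma|<\epsilon\}\to\mathbb{C}^8$ which vanish at $0$ and are real for real $\sigma$. Comparing power series shows that, for $H$ in this space,
$$\left((D-J)^{-1}H\right)(\sigma)=\int_0^1\mu^{-J}H(\mu\sigma)\,\frac{d\mu}{\mu}.$$
By the Schwarz lemma, this operator has norm at most $\int_0^1\|\mu^{-J}\|\,d\mu$, which is finite and independent of $\epsilon$. On the ball of radius $\epsilon^{2/3}$, the map $Z\mapsto N(\cdot,Z)$ has size $O(\epsilon)$ and Lipschitz constant $O(\epsilon^{2/3})$. So $Z\mapsto(D-J)^{-1}N(\cdot,Z)$ is a contraction of this ball for all small $\epsilon$, uniformly for bounded $(\gamma,C)$. This gives existence, uniqueness and continuous dependence near $t=0$. For $t>0$ the system is regular, so the first point follows.

From \eqref{ansatz} we read off that
\begin{align}\label{limits}
\dot x_1,\ \dot y\to2\qquad\text{and}\qquad x_2,\ x_3,\ u,\ \dot x_2,\ \dot x_3,\ \dot u,\ \ddot y\to0\qquad\text{as } s\to-\infty.
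\end{align}
The function $S=\rho_1+\rho_2+\rho_3$ satisfies $\partial S/\partial x_i=-2\rho_i$, and \eqref{system} gives $\ddot y=e^{2y}(S+C)$. Differentiating, we find $\dddot y=2\dot y\ddot y-2\sum_i\dot x_i\ddot x_i$. Hence the two sides of \eqref{constraint} differ by a constant, which is zero by \eqref{limits}. Together with Lemma \ref{smooth}, this shows that $(g,u)$ is a smooth soliton. Its scalar curvature is
$$-\Delta u=-u''-(y'+u')u'=-\frac{\ddot u}{v^2}-(u')^2=C-(u')^2.\qedhere$$
\end{proof}

Note that if $C>0$, then \eqref{system} and \eqref{limits} give
\begin{align}\label{usign}
u<0\qquad\text{and}\qquad\dot u<0\qquad\text{on }(-\infty,T).
\end{align}

We need one explicit solution, a Ricci-flat metric of Taub--NUT type (cf.\ \cite{PagePope}). When $u=0$ and $f_2=f_3$, the system \eqref{system} with $C=0$ splits into the Liouville equations $\ddot x_1=\frac12f_1^4$ and $\ddot x_1+\ddot x_3=(f_1f_3)^2$. The solution with $\gamma=C=0$ is therefore
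\begin{align}\label{explicit}
u=0,\qquad f_2=f_3,\qquad f_1^2=\frac{4t^2}{1-t^4/4},\qquad f_1f_3=\frac{2t}{1-t^2/4}\qquad(t<\sqrt2).
\end{align}
At $t=1$, it has $f_1=2f_3$.

\section{Complete $SU(2)$-invariant solitons}
In this section we prove Theorem \ref{main}. All solutions are those of Proposition \ref{ivp}, and we put
$$w=x_3-x_1.$$
As $s\to-\infty$, we have $w\to\infty$ and $\dot w\to-2$.

\subsection{Convexity and completeness}
\begin{lem}\label{convex}
If $w>0$ on an interval $(-\infty,s_0)$, then on this interval
$$f_2f_3>1,\qquad f_3\ge f_2,\qquad \dot x_3\ge|\dot x_2|,\qquad \ddot w>0.$$
\end{lem}
\begin{proof}
Since $f_3>f_1$, the factor $f_2^2+f_3^2-f_1^2$ is positive. By \eqref{sum} and \eqref{limits}, the function $x_2+x_3$ and its derivative are positive. If $\gamma>0$, then $x_3-x_2=2tc$ and its derivative are positive for very negative $s$. By \eqref{diff32}, this function is convex while it is positive, so it and its derivative stay positive. If $\gamma=0$, then $x_3=x_2$, by uniqueness and the symmetry $c\mapsto-c$. This proves the first three inequalities, and the fourth follows from \eqref{diff31}.
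\end{proof}

\begin{prop}\label{complete}
If $C>0$, and $w>0$ and $\dot w\le0$ on all of $(-\infty,T)$, then the soliton is complete.
\end{prop}
\begin{proof}
We must show that $r\to\infty$ as $s\to T$. By Lemma \ref{convex}, $\dot x_1\ge\dot x_3\ge|\dot x_2|$. Thus the three terms of
$$\dot y=\dot x_1+(\dot x_2+\dot x_3)+(-\dot u)$$
are non-negative, and the last is positive. Hence $v$ is increasing, and $|x_i'|,|u'|\le y'$. Moreover, $y'$ is non-increasing by \eqref{arclength}, so $x_i'$ and $u'$ stay bounded as $s\to T$.

Suppose that $r$ stayed bounded. Then so would $x_i$, $u$ and $v$, and hence also $\dot x_i=vx_i'$ and $\dot u=vu'$. By maximality, $T=\infty$. But $v$ is positive and increasing, so $r=\int v\,ds\to\infty$, a contradiction.
\end{proof}

\subsection{Solutions that cross}
We say that a solution \textit{crosses} if $w$ has a zero. To rule this out for large $C$, we use the fact that the equation for $u$ forces blow-up in finite time.

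\begin{lem}\label{blowup}
If $C>0$ and $f_1f_2f_3\ge\delta>0$ on $[s_1,s_2]\subset(-\infty,T)$, then $\delta\sqrt C\,(s_2-s_1)\le\frac{\pi}{2}$.
\end{lem}
\begin{proof}
By \eqref{system} and \eqref{usign}, the function $V=u(s_1)-u$ satisfies $V(s_1)=0$, $\dot V>0$ and $\ddot V\ge C\delta^2e^{2V}$. Multiplying by $2\dot V$ and integrating gives $\dot V^2\ge C\delta^2(e^{2V}-1)$. Therefore
$$\delta\sqrt C\,(s_2-s_1)\le\int_0^\infty\frac{dV}{\sqrt{e^{2V}-1}}=\frac\pi2.\qedhere$$
\end{proof}

\begin{prop}\label{cross}
Suppose that the solution with parameters $(\gamma,C)$ crosses, and let $s_0$ be the first zero of $w$. Then:
\begin{enumerate}
\item $\dot w<0$ on $(-\infty,s_0]$;
\item all solutions with nearby parameters cross;
\item $\sqrt C\le\pi e^2/2$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $f_3^2-f_1^2=2f_1f_3\sinh w$, equation \eqref{diff31} has the form $\ddot w=q(s)w$ with $q$ continuous. As $w$ is not identically zero, $\dot w(s_0)\neq0$, and so $\dot w(s_0)<0$. Thus $w$ changes sign, which gives point 2 by continuous dependence. By Lemma \ref{convex}, $\dot w$ increases from $-2$ to $\dot w(s_0)$ on $(-\infty,s_0]$, which gives point 1. It also shows that $w\le2$ on $[s_0-1,s_0]$. There we have $f_3^2\ge f_2f_3\ge1$, so $f_1f_2f_3\ge f_1/f_3\ge e^{-2}$, and point 3 follows from Lemma \ref{blowup}.
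\end{proof}

\subsection{Shooting}
\begin{proof}[Proof of Theorem \ref{main}]
Fix $\kappa>0$, and let
$$A=\{\ell\ge0\ \vert\ \text{the solution with }(\gamma,C)=(\kappa\ell,\ell^2)\text{ crosses}\}.$$
This set contains $0$ by \eqref{explicit}, and it is bounded and open in $[0,\infty)$ by Proposition \ref{cross}. So $\ell_*=\sup A$ is positive and finite, and does not belong to $A$. The solution with $\ell=\ell_*$ therefore has $w>0$ on its whole interval $(-\infty,T)$.

Take any $s_1<T$. By continuous dependence, the solutions with $\ell\in A$ close to $\ell_*$ have $f_1/f_3<1$ for $t\in[0,e^{2s_1}]$. They first cross after time $s_1$, so they have $\dot w(s_1)<0$ by Proposition \ref{cross}. Letting $\ell\to\ell_*$ within $A$, we find that the solution with $\ell=\ell_*$ has $\dot w(s_1)\le0$. By Proposition \ref{complete}, this solution is a complete soliton $g$ on $\{t<e^{2T}\}$, which a radial diffeomorphism identifies equivariantly with $M$.

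By Proposition \ref{ivp} and \eqref{usign}, the scalar curvature of $g$ equals $\ell_*^2$ on $\Sigma$ and is smaller elsewhere. By Lemma \ref{smooth}, the principal curvatures of $\Sigma$ are $\pm\kappa\ell_*$. Hence $g_\kappa=\ell_*^2g$ has the two listed properties. A homothety between two of these metrics must be an isometry preserving $\Sigma$, by the first property, so their values of $\kappa$ agree, by the second.

Finally, suppose that the isometry group of $g_\kappa$ had dimension greater than three. It preserves the surface $\Sigma$, whose own isometry group is three-dimensional, so some non-trivial one-parameter subgroup would fix $\Sigma$ pointwise. This subgroup would rotate the normal plane at a point $p\in\Sigma$, so one of its elements would act as $1$ on $T_p\Sigma$ and as $-1$ on the normal plane. The second fundamental form would then vanish at $p$, contradicting $\kappa>0$.
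\end{proof}

\begin{rmk}
The same shooting argument works along any path in $\{\gamma\ge0,\ C>0\}$ which starts close enough to the origin and has $C\to\infty$. In \cite{Buttsworth}, the initial data are points $(\alpha,\beta,\tilde\gamma)\in\mathbb{S}^2$. Up to scaling and exchanging $f_2$ with $f_3$, these correspond to $C=4\alpha/\beta$ and $\gamma=|\tilde\gamma|\sqrt{2/\beta}$. Fixing any small $\tilde\gamma$ gives such a path, so we also obtain the family in the parametrisation used there.
\end{rmk}

\section{Behaviour at infinity}\label{infinity}
This section is not needed for Theorem \ref{main}. It shows that our solitons have the limits found in \cite{Buttsworth}. Put $R_i=\frac{f_i}{f_jf_k}$, so that $2\rho_i=R_i^2-(R_j-R_k)^2$.

\begin{prop}
Under the hypotheses of Proposition \ref{complete}, there is an $m\in[0,\infty)$ so that, as $r\to\infty$,
$$\frac{f_1}{f_3}\to1,\qquad y'\to\sqrt C,\qquad x_i'\to0,\qquad (R_1,R_2,R_3)\to(m,0,m).$$
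\end{prop}
\begin{proof}
Recall that $\dot x_1\ge\dot x_3\ge|\dot x_2|$. Thus $f_1$ and $f_1f_2f_3$ are non-decreasing, and $R_2$ is non-increasing. In particular, $T<\infty$ by Lemma \ref{blowup}. From \eqref{diff31}, $f_3\ge f_2$ and $u<0$, we get
\begin{align}\label{wlower}
\ddot w\ge e^{-2u}f_1^2(f_3^2-f_1^2)\ge vf_1(1-e^{-2w}).
\end{align}
So $\frac{d}{dr}\dot w\ge f_1(1-e^{-2w})$. Since $\dot w\le0$ for all $r>0$, the monotone function $w$ must tend to $0$.

Next, $\ddot x_2\ge-\frac12e^{-2u}(f_3^2-f_1^2)^2$, so by \eqref{wlower}, $x_2+w$ is convex in $s$ once $f_3^2\le3f_1^2$. As $T<\infty$, it follows that $x_2$ has a limit in $(-\infty,\infty]$. Hence $R_1=e^{-w}/f_2$ and $R_3=e^{w}/f_2$ have a common finite limit $m$, and each $\rho_i$ converges.

Since $y'>0$, the first equation of \eqref{arclength} shows that $x_i'$ is square integrable at infinity. The second shows that $x_i''$ is bounded there, so $x_i'\to0$. Then $x_i''\to\lim\rho_i$, which forces $\lim\rho_i=0$. For $i=2$, this says that $R_2\to0$. Finally, \eqref{constraint} gives $(y')^2=C+\sum_i\rho_i+\sum_i(x_i')^2\to C$.
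\end{proof}

\begin{thebibliography}{99}

\bibitem{Appleton}
A. Appleton, \textit{A family of non-collapsed steady Ricci solitons in even dimensions greater or equal to four}, arXiv:1708.00161.

\bibitem{Buttsworth}
T. Buttsworth, \textit{$SU(2)$-invariant steady gradient Ricci solitons on four-manifolds}, arXiv:2111.12807.

\bibitem{Buzano}
M. Buzano, \textit{Initial value problem for cohomogeneity one gradient Ricci solitons}, J. Geom. Phys. \textbf{61} (2011), 1033--1044.

\bibitem{Chi}
H. Chi, \textit{Infinitely many non-collapsed steady Ricci solitons on complex line bundles}, arXiv:2412.16907.

\bibitem{DengWang}
Y. Deng and G. Wang, \textit{Classification of cohomogeneity one steady gradient Ricci solitons in dimensions four and five}, arXiv:2611.08206.

\bibitem{Donovan}
P. Donovan, \textit{Cohomogeneity one 4-dimensional gradient Ricci solitons}, arXiv:2503.15033.

\bibitem{GroveZiller}
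K. Grove and W. Ziller, \textit{Cohomogeneity one manifolds with positive Ricci curvature}, Invent. Math. \textbf{149} (2002), no. 3, 619--646.

\bibitem{Hamilton}
R. Hamilton, \textit{The formation of singularities in the Ricci flow}, Surveys in Differential Geometry, Vol. II, International Press, 1995, 7--136.

\bibitem{Law}
M. Law, \textit{Uniqueness and stability of Appleton's solitons}, arXiv:2611.10444.

\bibitem{PagePope}
D. Page and C. Pope, \textit{Inhomogeneous Einstein metrics on complex line bundles}, Classical Quantum Gravity \textbf{4} (1987), 213--225.

\bibitem{RibeiroTran}
E. Ribeiro Jr. and H. Tran, \textit{Steady conformally K\"ahler Ricci solitons with isoparametric potential}, arXiv:2610.40994.

\bibitem{Stolarski}
M. Stolarski, \textit{Steady Ricci solitons on complex line bundles}, arXiv:1511.04087.

\bibitem{Wink}
M. Wink, \textit{Cohomogeneity one Ricci solitons from Hopf fibrations}, arXiv:1706.09712.

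\end{thebibliography}
\end{document}
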